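\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}

\title[Squarishness without symmetry]{Perfect matchings and rotors: squarishness without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integer is squarish if it has the form $m^2$ or $2m^2$. Ciucu showed that planar bipartite graphs with two suitable symmetry axes have a squarish number of perfect matchings, and Byun and Ciucu found a family for which one axis suffices. We prove a squarishness theorem that contains both results and applies to graphs that need not have any symmetry. The graphs are assembled from an arbitrary plane graph, whose faces are filled with rotationally invariant pieces called rotors. Apart from a balance condition on the numbers of black and white vertices, the rotors are arbitrary.

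We also show that replacing all the rotors of such a filling by their mirror images preserves the number of perfect matchings. The simplest instance of this is the identity on which the theorem of Byun and Ciucu rests, and our proof gives the linear algebra explanation of it for which they asked.
\end{abstract}

\maketitle

\section{Introduction}

The $2n\times 2n$ grid graph has $2,36,6728,\dotsc$ perfect matchings for $n=1,2,3,\dotsc$. Each of these numbers is \emph{squarish}, that is, a square or twice a square. Several general theorems derive this property from symmetry. Jockusch~\cite{Jockusch} proved it for planar bipartite graphs with a color-reversing rotation by $90^\circ$. Ciucu~\cite{Ciucu} proved it for graphs with two perpendicular symmetry axes, using his factorization theorem. Kuperberg~\cite{Kuperberg} showed that a bipartite graph on the sphere with $4n$ vertices and a color-reversing antipodal symmetry has a square number of perfect matchings. An older result of the same kind, for spanning trees of antipodally self-dual maps, is due to Tutte~\cite{TutteSD}.

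Byun and Ciucu~\cite{BC} found a family for which a single axis is enough. They start from the \emph{dual refinement} of a plane graph, obtained by subdividing each edge and placing a star in each bounded face. They delete some boundary vertices and reflect the result across a line, to get a graph $\overline G$. The factorization theorem gives\footnote{$\M(G)$ is the sum over the perfect matchings of $G$ of the product of their edge weights. For an unweighted graph it is the number of perfect matchings.} $\M(\overline G)=2^n\M(G^+)\M(G^-)$ for two smaller graphs $G^+$ and $G^-$. A bijection shows that $\M(G^+)=\M(G^-)$ \cite[Theorem 2.1]{BC}, so $\M(\overline G)$ is squarish \cite[Theorem 2.2]{BC}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.4cm,y=0.9cm,
 bv/.style={circle,draw,fill=black,inner sep=1.6pt},
 wv/.style={circle,draw,fill=white,inner sep=1.6pt}]
\draw[dotted] (0.5,0)--(6.5,0);
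\foreach \j in {1,...,6} {\node[wv] (m\j) at (\j,0) {};}
\foreach \j/\k in {1/2,2/3,3/4,4/5,5/6} {
 \node[bv] (x\j) at (\j+0.5,0.6) {};
 \node[bv] (y\j) at (\j+0.5,-0.6) {};
 \draw (m\j)--(x\j)--(m\k)--(y\j)--(m\j);}
\node[wv] (A) at (2.5,1.2) {};  \node[bv] (d) at (2.5,1.7) {};
\node[wv] (B) at (2.5,2.2) {};  \node[bv] (c) at (4,2.7) {};
\node[wv] (C) at (4.5,1.2) {};  \node[wv] (D) at (5.5,2.7) {};
\draw (x1)--(A)--(x3) (x2)--(A)--(d)--(B)--(x1) (B)--(c)--(C)--(x3)
      (C)--(x4) (c)--(D)--(x5);
\node[wv] (AA) at (2.5,-1.2) {}; \node[bv] (dd) at (2.5,-1.7) {};
\node[wv] (BB) at (2.5,-2.2) {}; \node[bv] (cc) at (4,-2.7) {};
\node[wv] (CC) at (4.5,-1.2) {}; \node[wv] (DD) at (1.5,-2.7) {};
\draw (y1)--(AA)--(y3) (y2)--(AA)--(dd)--(BB)--(y3) (BB)--(cc)--(CC)--(y5)
      (CC)--(y4) (cc)--(DD)--(y1);
\end{tikzpicture}
\caption{A graph with no non-trivial automorphism to which Theorem~\ref{main} applies. It has $242=2\cdot 11^2$ perfect matchings.}
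\label{fig}
\end{figure}

In this paper we show that the last axis can be dispensed with as well. Figure~\ref{fig} gives a small example. The graph shown there has no symmetry, and it has $242=2\cdot11^2$ perfect matchings. If its lower half is replaced by the mirror image of its upper half, the count becomes $240$, which is not squarish.

Our construction enlarges that of \cite{BC} in two ways. First, the star in each face may be replaced by any balanced, rotationally invariant bipartite graph, which we call a rotor. Corresponding faces of the two halves receive rotors of the \emph{same} handedness, and this is what destroys the mirror symmetry. Second, the single row of vertices joining the two halves may be replaced by a symmetric belt of any width. The resulting squarishness theorem (Theorem~\ref{main}) has the one-axis theorem of \cite{BC} and the two-axis theorem of \cite{Ciucu} as special cases. Its companion (Theorem~\ref{flip}) extends the identity $\M(G^+)=\M(G^-)$ from one particular rotor to all balanced ones.

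The term rotor, and the idea of turning a rotor over, come from the work of Brooks, Smith, Stone and Tutte~\cite{BSST} on electrical networks; see also \cite{TutteR}. In that setting turning over a rotor preserves the number of spanning trees. Analogous results for link invariants are in \cite{Traczyk,DIPY}. We also draw on the treatment of symmetries of Kasteleyn matrices in \cite{Jockusch,Kuperberg}. The factorization theorem has been extended to certain non-bipartite and nearly symmetric graphs \cite{Ciucu21,BCL}, but we use neither it nor these extensions. In our setting the two blocks that would give the two factors remain coupled, and the square arises from a Pfaffian.

Section~2 states the results and recovers the earlier ones. Section~3 computes the effect of one rotor on a Kasteleyn matrix. The two theorems are proved in Sections~4 and~5, and Section~6 lists some open questions.

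\section{The squarishness theorem and the rotor theorem}

Our graphs are finite and edge-weighted, and may have multiple edges. An edge of weight $0$ has no effect on $\M$, and unspecified weights equal $1$. Bipartite graphs come with a black and white coloring. From now on symmetries are required to preserve colors and weights.

Fix $n\ge1$, and mark $2n$ equally spaced points $v_1,e_1,\dotsc,v_n,e_n$ counterclockwise on the boundary of a round disc. The $v_i$ are black and are called \emph{corners}; the $e_i$ are white and are called \emph{midpoints}. A \emph{rotor of order $n$} is a bipartite graph $R$ embedded in the disc that meets the boundary circle exactly in these $2n$ vertices, has no edge passing through the center, and is invariant under rotation by $2\pi/n$. It need not be connected. Its other vertices are called \emph{inner}.

We call $R$ \emph{black} or \emph{white} if the center is a vertex of that color, and \emph{hollow} if the center is not a vertex. The \emph{core} of $R$ is the set of inner vertices other than the center. We say that $R$ is \emph{balanced} if its core has equally many black and white vertices. The mirror image of $R$ across a diameter through a corner or a midpoint is denoted by $R'$; it does not depend on the diameter chosen.

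Three simple balanced rotors are the \emph{star} (a black center joined to all midpoints), the \emph{empty rotor} (no inner vertices and no edges), and the \emph{pinwheel} (no inner vertices, and the edges $e_iv_i$).

Let $\Gamma$ be a connected graph with at least one edge, embedded in the oriented sphere; loops are allowed. Let $a_e$ be the weight of the edge $e$. Color the vertices of $\Gamma$ black, subdivide each edge $e$ by a white vertex, and give both halves the weight $a_e$. Let $\cR=(R_f)$ assign to each face $f$ a rotor whose order is the number $n_f$ of sides of $f$. Paste each $R_f$ into $f$, preserving orientation, with the corners at the vertices of $\Gamma$ and the midpoints at the subdividing vertices. Denote the resulting bipartite graph by $X(\Gamma,\cR)$, and put $\cR'=(R_f')$.

\begin{thm}
\label{flip}
If all the rotors in $\cR$ are balanced, then
\[
\M(X(\Gamma,\cR))=\M(X(\Gamma,\cR')).
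\]
\end{thm}

For the squarishness theorem we need one more ingredient. A \emph{collar} is a rotor $B$ together with a small closed disc $\Delta$ about the center, such that:

\smallskip
$(i)$ $B=B'$;

$(ii)$ $B\cap\Delta$ is a non-empty set of vertices on the boundary of $\Delta$, called the \emph{rim}, and no rim vertex lies on a diameter through a corner or a midpoint;

$(iii)$ $B$ has equally many black and white inner vertices when each rim vertex is counted as half a vertex.

\smallskip\noindent
By $(i)$ and $(ii)$ the rim has an even number $2k$ of vertices.

Choose a face $f_0$ of $\Gamma$ and fill it with a collar $B$. Fill the other faces with a family $\cR$ of rotors, and remove the interior of $\Delta$ from the sphere. This gives a graph $H(\cR)$, which we draw on the northern hemisphere with its rim on the equator. Let $\overline X$ be the union of $H(\cR)$ and the reflection of $H(\cR')$ across the equator, the two rims being identified.

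The southern rotors have been reflected twice, so they have the same handedness as the northern ones. Thus the equator is in general not a line of symmetry of $\overline X$.

\begin{thm}
\label{main}
Let $\Gamma$ and $f_0$ be arbitrary, let $B$ be a collar with $2k$ rim vertices, and let all the rotors in $\cR$ be balanced. Then
\[
\M(\overline X)=2^k\,\Phi^2,
\]
where $\Phi$ is a polynomial with rational coefficients in the edge weights. In particular, if the weights are integers, then $\M(\overline X)$ is a perfect square when $k$ is even and twice a perfect square when $k$ is odd.
\end{thm}

The proof gives $\Phi$ in terms of a Pfaffian; see \eqref{final}.

\medskip
{\it Remark $1$} (one axis). The construction of \cite{BC} starts from a connected plane graph $G_0$ with a path $u_1u_2\cdots u_{2n-1}$ along its unbounded face, in which $u_2,u_4,\dotsc,u_{2n-2}$ have degree two. Replace each $u_{2i-1}u_{2i}u_{2i+1}$ by a single edge, and add an edge $u_{2n-1}u_1$ so as to enclose a new $n$-sided face $f_0$. Give these $n$ edges weight $0$, and call the result $\Gamma$. Put stars in the bounded faces of $G_0$, and the empty rotor in the unbounded face of $\Gamma$.

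Filling $f_0$ with the pinwheel and with its mirror image gives the two graphs $G^+$ and $G^-$. So Theorem~\ref{flip} contains the identity $\M(G^+)=\M(G^-)$.

Now fill $f_0$ with the \emph{thin collar}. It has a black vertex $z_i$ joined to each midpoint $e_i$, and $2n$ white rim vertices, one joined to each pair of consecutive terms of the cyclic sequence $v_1,z_1,\dotsc,v_n,z_n$. Ignoring edges of weight $0$, each copy of $e_i$ in $\overline X$ has degree one or two. In the first case delete it together with its neighbor, and in the second contract its two edges. This preserves $\M$ and produces $\overline G$. So Theorem~\ref{main} contains \cite[Theorem 2.2]{BC}.

\medskip
{\it Remark $2$} (two axes). Let $Y$ be a plane bipartite graph with equally many black and white vertices, symmetric across two perpendicular lines $\ell$ and $\ell'$. Suppose that $Y$ meets $\ell$ but avoids the point $\ell\cap\ell'$. Replace each edge along $\ell$ by two parallel edges of half its weight, one on each side of $\ell$. From one of the half-planes bounded by $\ell$, remove a small disc centered on $\ell'$ and disjoint from $Y$. Mark the two points of its boundary on $\ell'$ as $v_1$ and $e_1$.

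The result, with the point at infinity added, is a collar of order $1$ with its rim on $\ell$. Let $\Gamma$ be a loop, with the empty rotor in its other face. Then $\overline X$ is the disjoint union of $Y$ and two double edges, so $\M(Y)=\M(\overline X)/4$ is squarish. This is the two-axis theorem of~\cite{Ciucu}.

\medskip
{\it Remark $3$} (no axis). Let $\Gamma$ be a triangle with one side tripled and another side doubled. Give weight $1$ to the middle copy of the tripled side, and weight $0$ to the other five edges. Put stars in the two digons of the tripled side, the empty rotor in the third digon, the union of a star and a pinwheel in the inner triangle, and the thin collar in the outer triangle. After the simplifications of Remark~1, $\overline X$ is the graph in Figure~\ref{fig}.

Its count can be checked by hand. In each half, number the five black vertices adjacent to the equator from left to right. In a perfect matching, exactly two of them are matched away from the equator. The numbers of ways to do this are
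\[
\begin{array}{c|cccccccccc}
\text{pair}&12&13&14&15&23&24&25&34&35&45\\\hline
\text{north}&0&2&2&2&1&1&1&1&2&1\\
\text{south}&1&2&2&2&0&1&1&2&2&0
\end{array}
\]
Let $p_1\le p_2\le p_3\le p_4$ be the indices in a northern and a southern pair. The matching can be completed exactly when $p_s\in\{s,s+1\}$ for all $s$. It can then be completed in $2^{1+d}$ ways, where $d$ is the number of indices common to the two pairs. The total is $242$. Using the northern row for both halves gives $240$.

\medskip
{\it Remark $4$.} The balance condition cannot be dropped from Theorem~\ref{flip}. Let $\Gamma$ consist of three parallel edges $p,q,r$ between $u$ and $v$, and a loop at $v$ in the face between $r$ and $p$, all of weight $0$. Between $p$ and $q$ put the pinwheel joining $p$ to $u$ and $q$ to $v$. Between $q$ and $r$ put the unbalanced rotor with one black leaf attached to each midpoint. Put a pinwheel inside the loop, and leave the last face empty. This graph has one perfect matching, and it has none after the rotors are turned over.

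\section{The Kasteleyn matrix of a rotor}

It suffices to prove both theorems when the weights are independent indeterminates, one for each edge of $\Gamma$ and one for each symmetry class of edges in each rotor and in the collar. Let $\F$ be the field of rational functions over $\mathbb Q$ in these and two further indeterminates $t,t'$.

We recall Kasteleyn's method \cite{Kasteleyn}, in the form presented in \cite{Kuperberg}. Give each edge of a connected plane bipartite graph a sign. The \emph{curvature} of a closed walk of length $2l$ is $(-1)^{l+1}$ times the product of the signs along it. A face is \emph{flat} if its boundary walk has curvature $1$. \emph{Switching} at a vertex changes the signs of all edges incident to it. Let $K$ be the matrix with white rows and black columns whose entries are the sums of the signed weights of the corresponding edges. We use three standard facts.

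\smallskip
(K1) If $K$ is square and all faces are flat, then $\M=\pm\det K$.

(K2) If a cycle encloses $p$ vertices, then the product of the curvatures of the faces inside it is $(-1)^p$ times its own curvature. (This follows from Euler's formula.)

(K3) Two signings with the same curvature at every bounded face differ by switchings.

\smallskip
The \emph{border} of a rotor is the cycle formed by the $2n$ arcs of the boundary circle. We may assume that each rotor, together with its border, is connected. Indeed, pass to the quotient by the rotation group. If the quotient graph is disconnected, some region is incident both to an edge of the component containing the border and to a vertex of another component. Join this vertex, by an edge of weight $0$, to the end of that edge having the opposite color. Repeat until the quotient is connected, and lift the new edges. The same argument applies to a collar, using the quotient of the annulus outside $\Delta$ by the dihedral group.

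Let $R$ be a balanced rotor of order $n$. Put $\eta=-1$ if $R$ is hollow, and $\eta=1$ otherwise. Let $Z$ be the $n\times n$ matrix whose non-zero entries are
\[
Z_{i,i+1}=1\quad(1\le i<n),\qquad Z_{n,1}=\eta.
\]
Then $Z^n=\eta I$ and $Z^\T=Z^{-1}$. Call a signing of $R$ and its border \emph{standard} if all faces in the disc are flat, each border edge $e_iv_i$ has sign $-1$, and the border edge $e_iv_{i+1}$ has sign $1$ for $i<n$ and sign $\eta$ for $i=n$. Write $K_R$ for the signed weighted matrix of $R$, in which the border edges are not included.

\begin{lemma}
\label{sign}
$(${\rm a}$)$. There are a standard signing of $R$ and a numbering of each rotation orbit of vertices such that every $n\times n$ block of $K_R$ between two orbits is a polynomial in $Z$, and the row or column of the center, if there is one, is constant on each orbit.

$(${\rm b}$)$. Any two standard signings differ by switchings at inner vertices.
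\end{lemma}

\begin{proof}
The quotient of $R$ and its border by the rotation group is a connected graph in a disc, bordered by a $2$-cycle. Give the image of $e_iv_i$ the sign $-1$ and the image of $e_iv_{i+1}$ the sign $1$, so that this cycle has curvature $-1$. Choose a face $g$ in the disc, taking the one that contains the center if $R$ is hollow. Any two faces in the disc are connected by a path in the dual graph that crosses no border edge. Hence we can sign the remaining edges so that all faces except possibly $g$ are flat.

Since $R$ is balanced, the number of inner vertices of the quotient is even if $R$ is hollow and odd otherwise. By (K2), the curvature of $g$ is $\eta$.

Lift this signing to $R$. A face not containing the center maps homeomorphically onto a flat face, so it is flat. If $R$ is hollow and $g$ has length $2l$, then the sign product of $g$ is $(-1)^l$. The central face of $R$ then has length $2ln$ and sign product $(-1)^{ln}$, so its curvature is $-1$.

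In the quotient draw a simple curve from the center to the image of $e_iv_{i+1}$, avoiding all other vertices and crossing edges transversally. Let $\sigma_i$ be its lift ending on $e_iv_{i+1}$. The lifts cut the disc into $n$ sectors, the $i$th of which contains $v_i$ and $e_i$. Number the vertices of each orbit by their sectors. Multiply the sign of each edge by $\eta$ once for each time it meets $\sigma_n$. When $R$ is hollow this makes the central face flat, and changes the curvature of no other face in the disc. In all cases the resulting signing is standard.

Consider an orbit of edges not incident to the center, with weight $x$ and with sign $s$ in the quotient. If its edges advance by $j$ sectors from the white end to the black end, it contributes $sxZ^j$ to the corresponding block of $K_R$. If the center is a vertex, then $\eta=1$ and the signing is rotation invariant. This proves (a).

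By (K3), two standard signings differ by switching at a set of vertices. As they agree on the border, this set contains all or none of the border vertices. Replacing it by its complement if necessary gives~(b).
\end{proof}

We want to eliminate the core of $R$. To avoid degenerate cases we first \emph{perturb} $K_R$. Add $tI$ to the square submatrix indexed by the core, whose rows and columns are listed orbit by orbit. If the center is a vertex, also add $t'$ to the $n$ entries linking it to the border vertices of the opposite color. The block structure in Lemma~\ref{sign}(a) is preserved, and the perturbed core submatrix $N$ is invertible over $\F$. Let $\one$ denote a column vector of ones.

\begin{lemma}
\label{schur}
$(${\rm a}$)$. According as $R$ is hollow, black or white, the Schur complement of $N$ in the perturbed matrix $K_R$ is
\[
C,\qquad \begin{pmatrix}C&\beta\one\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}C\\ \beta\one^\T\end{pmatrix}.
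\]
Here the rows of $C$ are indexed by the midpoints and its columns by the corners, $\beta$ is a non-zero element of $\F$, and
\begin{equation}
C=c(Z)(Z-I)+\gamma\one\one^\T
\label{cz}
\end{equation}
for some polynomial $c$ over $\F$ and some $\gamma\in\F$, with $\gamma=0$ if $R$ is hollow.

$(${\rm b}$)$. The rotor $R'$ has a standard signing whose matrix, correspondingly perturbed, has the same core submatrix $N$ and satisfies $(${\rm a}$)$ with $c(Z)^\T$, $-\gamma$, $\pm\beta$ in place of $c(Z)$, $\gamma$, $\beta$.
\end{lemma}

\begin{proof}
The matrix $N^{-1}$ is a polynomial in $N$, so its blocks lie in the algebra $\F[Z]$. Hence $C\in\F[Z]$. If the center is a vertex, then $Z\one=Z^\T\one=\one$, so the center's row or column in the Schur complement is constant. Its entry $\beta$ is $t'$ plus a quantity independent of $t'$, so $\beta\neq0$.

If $\eta=-1$, then $Z-I$ is invertible in $\F[Z]$, and \eqref{cz} holds with $\gamma=0$. If $\eta=1$, write $C=h(Z)$ and put $\gamma=h(1)/n$. The polynomial $h(z)-\gamma(1+z+\dots+z^{n-1})$ is divisible by $z-1$, and $I+Z+\dots+Z^{n-1}=\one\one^\T$. This proves (a).

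Transport the signing and the perturbation to $R'$ by the reflection $v_i\mapsto v_{n+1-i}$, $e_i\mapsto e_{n-i}$, where $e_0=e_n$. Let the inner vertices keep their labels. All faces remain flat. The border signs become standard after switching at $e_1,\dotsc,e_{n-1}$, and also at $e_n$ if $\eta=1$.

Let $\Pi$ be the permutation matrix reversing $1,\dotsc,n$. The operations just described multiply the midpoint rows on the left by $-Z\Pi$ and the corner columns on the right by $\Pi$. So $N$ is unchanged, and $\beta$ changes at most in sign. Since $\Pi Z\Pi=Z^{-1}=Z^\T$, the matrix $C$ becomes
\[
-Z\Pi C\Pi=-Z\,c(Z^{-1})(Z^{-1}-I)-\gamma\one\one^\T=c(Z)^\T(Z-I)-\gamma\one\one^\T.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{flip}}

The following lemma is a matrix form of the relation between Kasteleyn matrices and Laplacians that underlies Temperley's correspondence (for the latter, see \cite{KPW}).

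\begin{lemma}
\label{orth}
Let $D$ and $F$ be rational matrices with $m$ rows each and $m$ columns in total, such that $F^\T D=0$. There is a rational number $\lambda=\lambda(D,F)$ such that
\[
\det\begin{pmatrix}\Lambda D&F\end{pmatrix}=\lambda\det(D^\T\Lambda D)
\]
for every $m\times m$ matrix $\Lambda$ over $\F$. For the pair $(D\oplus D,F\oplus F)$ the constant can be taken to be $\pm\lambda^2$.
\end{lemma}

\begin{proof}
If the columns of $D$ or those of $F$ are dependent, take $\lambda=0$. Otherwise $\begin{pmatrix}D&F\end{pmatrix}$ is invertible, and
\[
\begin{pmatrix}D&F\end{pmatrix}^\T\begin{pmatrix}\Lambda D&F\end{pmatrix}
=\begin{pmatrix}D^\T\Lambda D&0\\F^\T\Lambda D&F^\T F\end{pmatrix}.
\]
Both claims follow, with $\lambda=\det(F^\T F)/\det\begin{pmatrix}D&F\end{pmatrix}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flip}]
Let $V$ and $E$ be the vertex and edge sets of $\Gamma$, and put $X=X(\Gamma,\cR)$. The objects attached to $R_f$ in Section~3 carry a subscript $f$. By Euler's formula, the number of black vertices of $X$ minus the number of white ones is
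\begin{equation}
2-\#\{\text{hollow rotors}\}-2\,\#\{\text{white rotors}\}.
\label{count}
\end{equation}
If this is non-zero, both sides of the theorem vanish. We may therefore assume that either two rotors are hollow or one is white, and that all the others are black.

We first sign the half-edges of $\Gamma$ so that the product of the signs around each face $f$ is $(-1)^{n_f}\eta_f$. To do this, give the two halves of each edge opposite signs. If there are two hollow rotors, join their faces by a path in the dual graph, and change the sign of one half of each edge crossed by the path. Let $D$ be the $E\times V$ matrix in which $D_{e,v}$ is the sum of the signs of the halves of $e$ incident to~$v$.

These signs induce a signing of the border of $R_f$ with the same product as the standard one. Two signings of a cycle with the same product differ by switchings. So we can switch the signing of Lemma~\ref{sign} at some corners and midpoints until it agrees with the signs of the half-edges. Doing this for all $f$ gives a signing of $X$ in which all faces are flat. Let $K$ be its matrix, with every rotor perturbed as in Section~3. By (K1), $\det K$ is a polynomial that equals $\pm\M(X)$ at $t=t'=0$.

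Let $P_f$ be the $n_f\times V$ matrix whose $i$th row has a single non-zero entry, in the column of the vertex to which $v_i$ is pasted. This entry is $-1$ if we switched at $v_i$, and $1$ otherwise. Define the $n_f\times E$ matrix $Q_f$ in the same way from the midpoints. The agreement of signs along the $i$th side of $f$ gives the $i$th row of the identity
\begin{equation}
Q_fD=(Z_f-I)P_f.
\label{glue}
\end{equation}
Let $F$ be the matrix whose columns are the vectors $Q_f^\T\one$ for the black rotors $R_f$. For these rotors $\one^\T(Z_f-I)=0$, so \eqref{glue} gives $F^\T D=0$.

Now take the Schur complement of all the cores in $K$. By \eqref{cz} and \eqref{glue}, its $E\times V$ block is
\[
\diag(a_e)D+\sum_fQ_f^\T C_fP_f=\Lambda D+\sum_f\gamma_f\,(Q_f^\T\one)(\one^\T P_f),
\]
where
\begin{equation}
\Lambda=\diag(a_e)+\sum_fQ_f^\T c_f(Z_f)Q_f.
\label{lam}
\end{equation}
In addition it has a column $\beta_fQ_f^\T\one$ for each black rotor, and a row $\beta_f\one^\T P_f$ for the white rotor, if there is one. The entries where this row meets these columns are zero. Subtracting multiples of these columns and this row removes all the terms containing a $\gamma_f$.

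Put $\rho_f=\det N_f$ if $R_f$ is hollow, and $\rho_f=\beta_f\det N_f$ otherwise. If there are two hollow rotors, Lemma~\ref{orth} gives
\begin{equation}
\det K=\pm\Big(\prod_f\rho_f\Big)\det\begin{pmatrix}\Lambda D&F\end{pmatrix}
=\pm\lambda(D,F)\Big(\prod_f\rho_f\Big)\det(D^\T\Lambda D).
\label{hollow}
\end{equation}

If instead $R_g$ is white, then $D\one=0$. Add all the other columns indexed by $V$ to the first one. This column then vanishes outside the row of the white center, where its entry is $\beta_g\one^\T P_g\one$. Let $D_0$ be $D$ without its first column. Expanding along that column gives
\begin{equation}
\det K=\pm(\one^\T P_g\one)\,\lambda(D_0,F)\Big(\prod_f\rho_f\Big)\det(D_0^\T\Lambda D_0).
\label{white}
\end{equation}

For $X(\Gamma,\cR')$ use the same signs on the half-edges and the same switchings, applied to the standard signings of Lemma~\ref{schur}(b). Then $D$, $F$, $P_f$ and $Q_f$ are unchanged, each $\rho_f$ changes at most in sign, and $\Lambda$ is replaced by $\Lambda^\T$. Hence \eqref{hollow} and \eqref{white} change at most in sign. Setting $t=t'=0$ gives $\M(X(\Gamma,\cR))=\pm\M(X(\Gamma,\cR'))$. Both sides have non-negative coefficients, so they are equal.
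\end{proof}

\section{Proof of Theorem \ref{main}}

{\bf Normalizing the collar.} Assume, as in Section~3, that $B$ together with its border is connected. A rim vertex of $\overline X$ may be replaced by a path of two edges of weight $1$ crossing the equator, with the old northern edges attached to one end and the old southern edges to the other. This preserves $\M(\overline X)$, the number $k$, and conditions $(i)$--$(iii)$. Do this once at each black rim vertex and twice at each white one. We may thus assume that the rim vertices $m_1,\dotsc,m_{2k}$, listed in cyclic order, are white leaves of $B$.

Let $B^0$ be $B$ without its rim. Let $B^+$ and $B^-$ be obtained from $B^0$ by restoring the odd-indexed and the even-indexed rim vertices, respectively. By $(ii)$, each reflection in the dihedral group acts on the rim without fixed points, so it interchanges odd and even indices. The rotations, being products of two reflections, preserve parity. By $(iii)$, $B^0$ has $k$ more black than white inner vertices. Therefore $B^+$ and $B^-$ are balanced hollow rotors, and $B^-=(B^+)'$.

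Put $R_{f_0}=B^+$, and let $X^+$ be $\Gamma$ filled with $\cR$ and $B^+$. The excess of black over white vertices in $\overline X$ is twice that in $X^+$. If it is non-zero, we take $\Phi=0$. Otherwise \eqref{count} shows that one rotor in $\cR$ is hollow and the rest are black. We use the notation of Section~4 for $X^+$.

\medskip
{\bf A flat signing of $\overline X$.} Sign the northern half as in $X^+$, and give the edges at $m_2,m_4,\dotsc,m_{2k}$ the sign $1$. In the southern half use the same signs on $\Gamma$ and on $B^+$, sign the rotors $R_f'$, $f\ne f_0$, as at the end of Section~4, and give the edges at $m_2,m_4,\dotsc,m_{2k}$ the sign $-1$.

The faces that do not meet the equator are flat by construction. Any other face is bounded by a walk from some $m_j$ to $m_{j+1}$ in the northern collar and its border, followed by the mirror image of this walk. The walk has even length, so the length of the face is divisible by $4$. Mirror-image edges on the face have equal signs, except for the one pair incident to whichever of $m_j,m_{j+1}$ has even index. So the sign product is $-1$, and the face is flat. By (K1), the matrix $\overline K$ of this signing has determinant $\pm\M(\overline X)$.

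Before the switchings at corners and midpoints, the northern signing of $B$ restricts to a standard signing of $B^+$. Its restriction to $B^-$ is standard as well. Indeed, $B^+$ and $B^-$ have the same border and the same non-central faces. In both, the boundary walk of the central face is that of $B^0$ with $k$ pendant edges inserted, each traversed twice. So the two central faces have the same curvature. By Lemma~\ref{sign}(b), the matrix $K_{B^-}$ of this signing differs from the matrix of $(B^+)'$ in Lemma~\ref{schur}(b) only by the order and the signs of its core rows and columns. Such changes do not affect the Schur complement of the core.

\medskip
{\bf Sums and differences.} Perturb and eliminate the cores of the rotors $R_f$ and $R_f'$ for $f\neq f_0$. Remove the terms containing a $\gamma_f$ and extract the factors $\beta_f$, as in Section~4. This contributes the factor $\pm\prod_{f\ne f_0}\rho_f^2$. Apart from the collars, it leaves the blocks
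\[
\begin{pmatrix}\Lambda_0D&F\end{pmatrix}\ \text{ in the north},\qquad
\begin{pmatrix}\Lambda_0^\T D&F\end{pmatrix}\ \text{ in the south},
\]
where $\Lambda_0$ is the matrix \eqref{lam} with the term $f=f_0$ omitted. Write $\Lambda_0=S+A$, with $S$ symmetric and $A$ skew-symmetric.

All remaining vertices off the rim come in north--south pairs. As the matrix is square and the $2k$ rim vertices are white, there are $k$ more black pairs than white pairs. Replace each pair of rows by its sum and its difference, and each pair of columns by half its sum and half its difference. This multiplies the determinant by $\pm2^{-k}$.

To see the effect on the collars, let $K^0$, $K^+$ and $K^-$ consist of the rows of the matrix of $B$ indexed by the white vertices of $B^0$, the odd rim vertices and the even rim vertices. The contribution of the two collars changes as follows:
\[
\begin{pmatrix}K^0&0\\0&K^0\\K^+&K^+\\K^-&-K^-\end{pmatrix}
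\longmapsto
\begin{pmatrix}K^0&0\\0&K^0\\K^+&0\\0&K^-\end{pmatrix}.
\]
Thus $K_{B^+}$ is attached to the sums and $K_{B^-}$ to the differences, in both cases through $P_{f_0}$ and $Q_{f_0}$. The two blocks $\Lambda_0D$ and $\Lambda_0^\T D$ become $\left(\begin{smallmatrix}SD&AD\\AD&SD\end{smallmatrix}\right)$, and $F\oplus F$ is unchanged.

Now perturb $K_{B^+}$, perturb $K_{B^-}$ correspondingly, and eliminate their cores. By Lemma~\ref{schur} and \eqref{glue}, this contributes the factor $\pm\rho_{f_0}^2$ and adds $UD$ and $U^\T D$ to the two diagonal blocks, where $U=Q_{f_0}^\T c_{f_0}(Z_{f_0})Q_{f_0}$.

The perturbation of the collars affects only entries whose row and column are both indexed by inner vertices of the collars. So far these entries have been subjected only to the sum and difference operations. Hence all our perturbations together amount to adding rational linear combinations of $t$ and $t'$ to the entries of $\overline K$. Calling the result $\overline K(t,t')$, we have
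\begin{equation}
\det\overline K(t,t')=\pm2^k\Big(\prod_f\rho_f\Big)^2
\det\begin{pmatrix}(S+U)D&AD&F&0\\AD&(S+U)^\T D&0&F\end{pmatrix}.
\label{big}
\end{equation}

\medskip
{\bf The Pfaffian.} Put $L=D^\T(S+U)D$ and $W=D^\T AD$. By Lemma~\ref{orth}, applied to $D\oplus D$ and $F\oplus F$, the determinant on the right of \eqref{big} equals
\[
\pm\lambda(D,F)^2\det\begin{pmatrix}L&W\\W&L^\T\end{pmatrix}
=\pm\lambda(D,F)^2\det\begin{pmatrix}W&L\\-L^\T&-W\end{pmatrix}.
\]
Since $W$ is skew-symmetric, so is the last matrix. Therefore $\det\overline K(t,t')=\pm2^k\Psi^2$, where
\begin{equation}
\Psi=\lambda(D,F)\Big(\prod_f\rho_f\Big)\Pf\begin{pmatrix}W&L\\-L^\T&-W\end{pmatrix}\in\F.
\label{final}
\end{equation}

The square of the rational function $\Psi$ is a polynomial, so by unique factorization $\Psi$ is itself a polynomial with rational coefficients. Let $\Phi$ be its value at $t=t'=0$. Then $\M(\overline X)=\pm2^k\Phi^2$. The sign can be taken to be $+$, because $\M(\overline X)\geq0$ for all positive weights.

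Finally, suppose the weights are integers. If $k$ is even, the integer $\M(\overline X)$ is the square of a rational number, hence of an integer. If $k$ is odd, the same applies to $2\M(\overline X)$, which is then the square of an even integer. So $\M(\overline X)$ is twice a square. \qed

\section{Concluding remarks}

Both theorems follow from the fact that turning a balanced rotor over transposes the matrix $c(Z)$ by which it acts on the edges around it. For a single filled graph this transposes a Laplacian. For two halves joined by a collar it produces a skew-symmetric matrix.

When every rotor in $\cR$ equals its mirror image, the factorization theorem of \cite{Ciucu} and Theorem~\ref{flip} show that one may take $\Phi=\M(X^+)$. In general $\Phi$ need not be an integer even when all weights are $1$; for the graph in Figure~\ref{fig} it is $\pm11/2$. We do not know a combinatorial interpretation of the square root in the general case.

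Our proofs are algebraic. For a single pinwheel, Theorem~\ref{flip} has a bijective proof by the gliding construction of \cite{BC}, and we leave open the problem of finding a bijection for arbitrary balanced rotors. The theorems of Jockusch and Kuperberg quoted in the introduction concern color-reversing symmetries and are not contained in Theorem~\ref{main}. One may ask whether their symmetry assumptions can be relaxed in a similar way.

\end{document}
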